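\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the universal optimality theorem\\ for linear models with correlated observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For least squares estimation in a linear regression model with correlated errors, Dette, Pepelyshev and Zhigljavsky (2013) gave a sufficient and a necessary condition for a design to be universally optimal. Both conditions are derived here from one matrix-valued quadratic form in the design. Sufficiency follows by completing a square, and necessity by reading off the linear coefficient of a quadratic polynomial. No convexity argument and no differentiation of the covariance matrix are required. The proof also covers kernels with a singularity at the diagonal. For such kernels it is shown that the necessary condition can fail on a set which no design charges, and that this does not happen for the logarithmic and power kernels on an interval.
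\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62K05; secondary 31A10.

\noindent\emph{Key words and phrases.} Optimal design, correlated observations, universal optimality, least squares, singular kernel.

\section{Introduction}

Suppose that responses follow the regression model
\begin{equation}\label{model}
y(x)=\theta^Tf(x)+\varepsilon(x),\qquad x\in\X,
\end{equation}
where $\X\subset\mathbb R^d$ is compact, $f=(f_1,\ldots,f_m)^T$ has continuous and linearly independent components, and the centered error process $\varepsilon$ has covariance kernel $K$. If the observation points are distributed according to a probability measure $\xi$, the precision of the ordinary least squares estimate is described by a matrix $D(\xi)=M^{-1}BM^{-1}$, where $M$ is linear and $B$ is quadratic in $\xi$. A design is universally optimal if it minimizes $D(\xi)$ in the Loewner ordering.

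Design problems with correlated errors have been studied under several asymptotic schemes [see Sacks and Ylvisaker (1966), Bickel and Herzberg (1979), N\"ather (1985) and Zhigljavsky, Dette and Pepelyshev (2010)]. In the location model, $D(\xi)$ is the energy of $\xi$, and the optimality conditions are those of potential theory [see Frostman (1935), Fuglede (1960) and Pronzato and Zhigljavsky (2020)]. In general $D$ is not convex. Nevertheless, Dette, Pepelyshev and Zhigljavsky (2013), cited below as DPZ, found a sufficient and a necessary condition for universal optimality. This is their Theorem 3.3, from which their explicit optimal designs are obtained.

The proof in DPZ treats the two conditions by different methods. For sufficiency, the problem is embedded in a convex problem for signed vector measures. For necessity, a general criterion $\Phi(D(\xi))$ is differentiated, and the resulting optimality theorem is rewritten and specialized to $c$-optimality. The cases $m=1$ and $m>1$ are then settled separately, the second with a further lemma. Later, Dette, Pepelyshev and Zhigljavsky (2019) characterized the best linear unbiased estimator by a Gauss--Markov theorem which extends a result of Grenander (1950). For nonsingular kernels this yields the sufficient condition. It does not yield the necessary one, because the least squares estimate for a universally optimal design need not be best among all linear unbiased estimates. We know of no proof of necessity other than that of DPZ.

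The purpose of this note is to obtain both conditions from a single observation. For a fixed design $\xi$, the inequality $D(\eta)\ge D(\xi)$ is equivalent to
\[
B(\eta,\eta)-M(\eta)D(\xi)M(\eta)\ge0,
\]
and the left-hand side is a quadratic form in $\eta$. The inverse of $M(\eta)$, which causes the difficulty, no longer appears. This is a matrix version of a familiar device, namely subtracting the optimal value from the objective, as in fractional and copositive programming [see Dinkelbach (1967) and Bomze et al.\ (2000)]. The square that we complete for sufficiency is the usual one of Gauss--Markov theory [compare Zyskind (1967) and Kruskal (1968)]. The semicontinuity and averaging arguments used for discontinuous kernels are standard in potential theory [see Landkof (1972)].

Section 2 fixes the notation. Section 3 contains the theorem and its proof, which uses no result of DPZ. For singular kernels the necessary condition, as printed in DPZ, requires a correction. In Section 4 we give a counterexample and recover the printed statement for the singular kernels to which DPZ apply their theory. We also show there that the sufficient condition is necessary in polynomial regression with a bounded kernel. One technical proof is deferred to the Appendix.

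\section{Preliminaries}

\subsection{Covariance kernels}

The kernel $K$ is a symmetric Borel function on $\X\times\X$, finite and continuous off the diagonal. It is positive definite, that is,
\begin{equation}\label{pd}
\iint K(u,v)\,\sigma(\dd u)\sigma(\dd v)\ge0
\end{equation}
for every signed measure $\sigma$ for which the integral converges absolutely. We assume that $K$ is either \emph{bounded} or \emph{singular}. Singular means that $K=+\infty$ on the diagonal and that, for some constant $\kappa$, the kernel $K+\kappa$ is the increasing limit of bounded, nonnegative, positive definite kernels $K_n$. The singular kernels defined in Section 2.2 of DPZ are of this type with $\kappa=0$.

Let $\E$ be the set of finite nonnegative measures $\nu$ on $\X$ with $\iint|K|\,\dd\nu\,\dd\nu<\infty$. For $\eta,\nu\in\E$ we also have $\iint|K|\,\dd\eta\,\dd\nu<\infty$. In the singular case this follows by monotone convergence from
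\[
2\iint K_n\,\dd\eta\,\dd\nu\le\iint K_n\,\dd\eta\,\dd\eta+\iint K_n\,\dd\nu\,\dd\nu .
\]
Thus $\E$ is closed under addition. A Borel set is called \emph{negligible} if it has measure zero for every $\nu\in\E$. If $K$ is bounded, then $\E$ contains all Dirac measures $\delta_x$, and only the empty set is negligible. If $K$ is singular, the measures in $\E$ have no atoms.

\subsection{Designs and their covariance matrices}

As in DPZ, we assume throughout that $f(x)\ne0$ for all $x\in\X$. For $\eta,\nu\in\E$ put
\[
M(\eta)=\int f(u)f^T(u)\,\eta(\dd u),\qquad
B(\eta,\nu)=\iint K(u,v)f(u)f^T(v)\,\eta(\dd u)\nu(\dd v),
\]
and, if $M(\eta)$ is nonsingular,
\[
D(\eta)=M^{-1}(\eta)B(\eta,\eta)M^{-1}(\eta).
\]
The set $\Xi$ of designs consists of the probability measures $\eta\in\E$ with nonsingular $M(\eta)$. A design $\xi\in\Xi$ is \emph{universally optimal} if $D(\xi)\le D(\eta)$ for all $\eta\in\Xi$. Since $D(t\eta)=D(\eta)$ for $t>0$, the competitors $\eta$ need not be normalized.

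With a design $\xi\in\Xi$ we associate the function
\begin{equation}\label{g}
g(x)=\int K(x,u)f(u)\,\xi(\dd u)-\Lambda f(x),\qquad
\Lambda=B(\xi,\xi)M^{-1}(\xi)=M(\xi)D(\xi).
\end{equation}
By Fubini's theorem, the integral converges absolutely outside a negligible set, and $g$ is integrable with respect to every $\nu\in\E$.

\section{Characterization of universally optimal designs}

\begin{theorem}\label{main}
Let $\xi\in\Xi$ be a design for model \eqref{model}, and let $g$ be defined by \eqref{g}.
\begin{enumerate}
\item[(a)] If $g(x)=0$ for all $x\in\X$, then $\xi$ is universally optimal.
\item[(b)] If $\xi$ is universally optimal, then $g(x)=\gamma(x)f(x)$, where $\gamma(x)\ge0$, and $\gamma(x)=0$ for $x$ in the support of $\xi$. These statements hold for every $x\in\X$ if $K$ is bounded, and for every $x$ outside a negligible set $N$ if $K$ is singular.
\end{enumerate}
\end{theorem}

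\begin{proof}
Write $D=D(\xi)$ and define the bilinear form
\[
Q(\eta,\nu)=B(\eta,\nu)-M(\eta)\,D\,M(\nu),\qquad \eta,\nu\in\E .
\]
Then $Q(\nu,\eta)=Q(\eta,\nu)^T$, and the definitions of $D(\eta)$ and $g$ give
\begin{equation}\label{Q}
Q(\eta,\eta)=M(\eta)\,[D(\eta)-D]\,M(\eta),\qquad
Q(\xi,\nu)=\int gf^T\,\dd\nu .
\end{equation}
In particular, $Q(\xi,\xi)=0$, and $\xi$ is universally optimal if and only if $Q(\eta,\eta)\ge0$ for all $\eta\in\E$ with nonsingular $M(\eta)$.

\medskip
\emph{Part} (a). Let $\eta\in\Xi$ and $A=M(\eta)M^{-1}(\xi)$. Applying \eqref{pd} to the signed measures $c^T(f\,\dd\eta-Af\,\dd\xi)$, $c\in\mathbb R^m$, we obtain
\[
B(\eta,\eta)-AB(\xi,\eta)-B(\eta,\xi)A^T+AB(\xi,\xi)A^T\ge0 .
\]
Since $g=0$, we have $Q(\xi,\eta)=0$, that is, $B(\xi,\eta)=M(\xi)DM(\eta)$. Hence each of the three products equals $M(\eta)DM(\eta)$, and the inequality reads $Q(\eta,\eta)\ge0$.

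\medskip
\emph{Part} (b). Let $\nu\in\E$, $c\in\mathbb R^m$ and $t>0$. The matrix $M(\xi+t\nu)\ge M(\xi)$ is nonsingular, so
\[
0\le c^TQ(\xi+t\nu,\xi+t\nu)c=2t\int(c^Tg)(c^Tf)\,\dd\nu+t^2\,c^TQ(\nu,\nu)c .
\]
The coefficient of $t$ must be nonnegative, that is,
\begin{equation}\label{int}
\int(c^Tg)(c^Tf)\,\dd\nu\ge0 .
\end{equation}
If $K$ is bounded, the choice $\nu=\delta_x$ gives, for every $x$,
\begin{equation}\label{point}
\bigl(c^Tg(x)\bigr)\bigl(c^Tf(x)\bigr)\ge0\qquad\text{for all }c\in\mathbb R^m .
\end{equation}
If $K$ is singular, we restrict $\nu$ in \eqref{int} to the set where the integrand is negative, and conclude that this set is negligible. Taking the union over rational $c$, we obtain \eqref{point} outside a negligible set $N$, in which we include the points where $g$ is undefined.

At a point satisfying \eqref{point}, write $g(x)=\gamma(x)f(x)+w$ with $w^Tf(x)=0$. The choice $c=f(x)-sw$ gives
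\[
\gamma(x)|f(x)|^2-s|w|^2\ge0\qquad\text{for all }s\in\mathbb R .
\]
Therefore $w=0$ and $\gamma(x)\ge0$.

Finally, $\int\gamma|f|^2\,\dd\xi=\tr Q(\xi,\xi)=0$, so $\gamma=0$ holds $\xi$-almost everywhere. If $K$ is continuous, so is $\gamma=f^Tg/|f|^2$, and the proof is complete.

For discontinuous $K$ it remains to consider a support point $x$ which is not an atom of $\xi$. Choose $x_n\to x$ with $g(x_n)=0$. Then $K(x_n,u)\to K(x,u)$ for $\xi$-almost all $u$. The function $K(v,u)f^T(v)f(u)$ is bounded below, because $f^T(v)f(u)>0$ near the diagonal. Fatou's lemma yields
\begin{equation}\label{fatou}
\int K(x,u)f^T(x)f(u)\,\xi(\dd u)\le\lim_{n\to\infty}f^T(x_n)\Lambda f(x_n)=f^T(x)\Lambda f(x).
\end{equation}
This says that $f^T(x)g(x)\le0$, so $\gamma(x)=0$ whenever \eqref{point} holds at $x$.
\end{proof}

\section{Results for specific kernels and models}

\subsection{Singular kernels}

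The singular kernels used in the applications of DPZ are
\begin{equation}\label{kernels}
K(u,v)=\beta_0-\beta\ln(u-v)^2\qquad\text{and}\qquad K(u,v)=\beta_0+\beta|u-v|^{-\alpha}
\end{equation}
on $[-1,1]$, where $\beta_0\ge0$, $\beta>0$ and $0<\alpha<1$. Approximating kernels $K_n$ are obtained by restricting the integrals to $s\ge1/n$ in the following mixtures of triangular correlation functions:
\begin{align*}
\ln(2/|t|)&=1-|t|/2+\int_0^2(1-|t|/s)_+\,s^{-1}\,\dd s\qquad(|t|\le2),\\
|t|^{-\alpha}&=\alpha(\alpha+1)\int_0^\infty(1-|t|/s)_+\,s^{-\alpha-1}\,\dd s .
\end{align*}

In DPZ, part (b) is stated without an exceptional set, and $g$ is taken to be continuous. Their argument perturbs $\xi$ by Dirac measures, which do not belong to $\E$ if $K$ is singular. The following example shows that the exceptional set cannot be omitted in general, even if $g$ is continuous.

\begin{example}\label{counter}
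Let $\X=[-1,1]\cup\{2\}$, $m=1$, $f=1$ and $K(u,v)=|u-v|^{-1/2}$. Let $\xi$ have density proportional to $(1-u^2)^{-1/4}$ on $(-1,1)$, and put $U(x)=\int K(x,u)\,\xi(\dd u)$. The classical identity
\[
\int_{-1}^1|x-u|^{-\alpha}(1-u^2)^{(\alpha-1)/2}\,\dd u=\frac{\pi}{\cos(\pi\alpha/2)},\qquad |x|\le1,\ 0<\alpha<1
\]
[see P\'olya and Szeg\H o (1931)] shows that $U$ is constant on $[-1,1]$. Hence $g=U-U(1)$ vanishes there. No design has an atom at $2$, so $\xi$ is universally optimal by Theorem \ref{main}(a) applied on $[-1,1]$. However, $\gamma(2)=U(2)-U(1)<0$.
\end{example}

The next result gives conditions which exclude this behavior. Its proof is in the Appendix.

\begin{theorem}\label{everywhere}
Let $K$ be singular and let $\xi$ be universally optimal. Then $g$ is defined on all of $\X$. The conclusion of Theorem \ref{main}(b) holds at every $x\in\X$ in each of the following cases:
\begin{enumerate}
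\item[(i)] $g$ is continuous, and no nonempty relatively open subset of $\X$ is negligible;
\item[(ii)] $\X=[a,b]$ and $K(u,v)=r(|u-v|)+\mathrm{const}$, where $r$ is nonnegative and nonincreasing, and for some constant $C$,
\[
\int_0^s r(t)\,\dd t\le Cs\,r(s),\qquad 0<s\le b-a .
\]
\end{enumerate}
\end{theorem}

Case (ii) covers both kernels in \eqref{kernels}, with $r(t)=2\beta(1+\ln(2/t))$, $C=2$, and with $r(t)=\beta t^{-\alpha}$, $C=1/(1-\alpha)$, respectively.

\subsection{Polynomial regression models}

For $m=1$ an optimal design can have $g\not\equiv0$; see the end of Section 3 in DPZ. A second use of the form $Q$ rules this out for polynomial models with more than one parameter.

\begin{corollary}
Let $\X\subset\mathbb R$, let $f(x)=(1,x,\ldots,x^{m-1})^T$ with $m\ge2$, and let $K$ be bounded. A design $\xi\in\Xi$ is universally optimal if and only if $g\equiv0$.
\end{corollary}

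\begin{proof}
By Theorem \ref{main}, it suffices to show that a universally optimal design $\xi$ has $\gamma(x)\le0$ at each point $x$ outside its support. Let $\epsilon>0$ be smaller than the distance from $x$ to the support, and define $c_\pm\in\mathbb R^m$ by $c_\pm^Tf(z)=z-x\pm\epsilon$. The ratio $c_-^Tf/c_+^Tf$ is positive and continuous on the support. Hence, for $t>0$,
\[
\eta=\frac{c_-^Tf}{c_+^Tf}\,\xi+t\delta_x
\]
belongs to $\E$ and has nonsingular $M(\eta)$. Now $c_+^TQ(\eta,\eta)c_+$ is the integral of $K(u,v)-f^T(u)D(\xi)f(v)$ with respect to the product of the signed measure
\[
(c_+^Tf)\,\eta=(c_-^Tf)\,\xi+t\,(c_+^Tf)\,\delta_x
\]
with itself. Using $Q(\xi,\xi)=0$ and \eqref{Q}, we get
\[
0\le c_+^TQ(\eta,\eta)c_+=2t\,c_-^Tg(x)f^T(x)c_++O(t^2)=-2t\epsilon^2\gamma(x)+O(t^2).
\]
Letting $t\downarrow0$ gives $\gamma(x)\le0$.
\end{proof}

\section{Conclusions}

Universal optimality of $\xi$ means that the quadratic form $Q$, which vanishes at $\xi$, is nonnegative definite at every design. The function $g$ represents the linear part of this form at $\xi$, and both conditions of DPZ follow from this fact. For bounded kernels their theorem is obtained as stated. For singular kernels the sufficient condition is unchanged, while the necessary condition holds outside a negligible set. That set can be nonempty, but it is empty for the logarithmic and power kernels on an interval.

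\appendix
\section*{Appendix: Technical details}

\begin{proof}[Proof of Theorem \ref{everywhere}]
Since $\xi$ has no atoms, \eqref{fatou} holds at every support point $x$. For $u$ near $x$ we have $f^T(x)f(u)\ge|f(x)|^2/2$, so \eqref{fatou} implies $\int|K(x,u)|\,\xi(\dd u)<\infty$. Outside the support this integral is finite by the continuity of $K$ off the diagonal. Thus $g$ is defined everywhere, and $f^Tg\le0$ on the support. By the proof of Theorem \ref{main}, it remains to establish \eqref{point} at every $x\in\X$.

In case (i), the set where $(c^Tg)(c^Tf)<0$ is relatively open and negligible, and hence empty.

In case (ii), let $\nu_h$ be the uniform distribution on an interval of length $h$ in $\X$ which contains $x$. Since $r$ is integrable, $\nu_h\in\E$. For $u\in\X$ with $s=|x-u|>0$, we claim that
\[
\int r(|z-u|)\,\nu_h(\dd z)\le\frac4s\int_0^sr(t)\,\dd t\le4C\,r(|x-u|).
\]
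Both cases use the monotonicity of $r$. If $h\le s/2$, the left-hand side is at most $r(s/2)\le(2/s)\int_0^{s/2}r$. If $h>s/2$, it is at most $(2/h)\int_0^{h/2}r\le(4/s)\int_0^{s/4}r$. This proves the claim.

By \eqref{int} and Fubini's theorem,
\[
0\le\int\Bigl[\int K(z,u)\,c^Tf(z)\,\nu_h(\dd z)\Bigr]c^Tf(u)\,\xi(\dd u)-\int(c^T\Lambda f)(c^Tf)\,\dd\nu_h .
\]
As $h\downarrow0$, the expression in brackets tends to $K(x,u)\,c^Tf(x)$ for all $u\ne x$. By the claim, its absolute value is at most a constant multiple of $1+|K(x,u)|$, which is $\xi$-integrable. By dominated convergence, the right-hand side tends to $(c^Tg(x))(c^Tf(x))$, and \eqref{point} follows.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Bickel, P. J.} and \textsc{Herzberg, A. M.} (1979). Robustness of design against autocorrelation in time I. \emph{Ann. Statist.} \textbf{7} 77--95.

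\textsc{Bomze, I. M., D\"ur, M., de Klerk, E., Roos, C., Quist, A. J.} and \textsc{Terlaky, T.} (2000). On copositive programming and standard quadratic optimization problems. \emph{J. Global Optim.} \textbf{18} 301--320.

\textsc{Dette, H., Pepelyshev, A.} and \textsc{Zhigljavsky, A.} (2013). Optimal design for linear models with correlated observations. \emph{Ann. Statist.} \textbf{41} 143--176. arXiv:1303.2863.

\textsc{Dette, H., Pepelyshev, A.} and \textsc{Zhigljavsky, A.} (2019). The BLUE in continuous-time regression models with correlated errors. \emph{Ann. Statist.} \textbf{47} 1928--1959. Preprint version: arXiv:1611.09804.

\textsc{Dinkelbach, W.} (1967). On nonlinear fractional programming. \emph{Management Sci.} \textbf{13} 492--498.

\textsc{Frostman, O.} (1935). Potentiel d'\'equilibre et capacit\'e des ensembles. \emph{Medd. Lunds Univ. Mat. Sem.} \textbf{3} 1--118.

\textsc{Fuglede, B.} (1960). On the theory of potentials in locally compact spaces. \emph{Acta Math.} \textbf{103} 139--215.

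\textsc{Grenander, U.} (1950). Stochastic processes and statistical inference. \emph{Ark. Mat.} \textbf{1} 195--277.

\textsc{Kruskal, W.} (1968). When are Gauss--Markov and least squares estimators identical? A coordinate-free approach. \emph{Ann. Math. Statist.} \textbf{39} 70--75.

\textsc{Landkof, N. S.} (1972). \emph{Foundations of Modern Potential Theory}. Springer, New York.

\textsc{N\"ather, W.} (1985). \emph{Effective Observation of Random Fields}. Teubner, Leipzig.

\textsc{P\'olya, G.} and \textsc{Szeg\H o, G.} (1931). \"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen und r\"aumlichen Punktmengen. \emph{J. Reine Angew. Math.} \textbf{165} 4--49.

\textsc{Pronzato, L.} and \textsc{Zhigljavsky, A.} (2020). Bayesian quadrature, energy minimization, and space-filling design. \emph{SIAM/ASA J. Uncertain. Quantif.} \textbf{8} 959--1011. arXiv:1808.10722.

\textsc{Sacks, J.} and \textsc{Ylvisaker, N. D.} (1966). Designs for regression problems with correlated errors. \emph{Ann. Math. Statist.} \textbf{37} 66--89.

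\textsc{Zhigljavsky, A., Dette, H.} and \textsc{Pepelyshev, A.} (2010). A new approach to optimal design for linear models with correlated observations. \emph{J. Amer. Statist. Assoc.} \textbf{105} 1093--1103.

\textsc{Zyskind, G.} (1967). On canonical forms, non-negative covariance matrices and best and simple least squares linear estimators in linear models. \emph{Ann. Math. Statist.} \textbf{38} 1092--1109.

\endgroup
\end{document}
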